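\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\aE}{\mathcal{E}}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aL}{\mathcal{L}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\oo}{\omega^{(2)}}
\newcommand{\yt}{\widetilde y}
\newcommand{\zt}{\widetilde z}

\title{Local mild solutions for rough evolution equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hesse and Neam\c tu on local mild solutions of parabolic equations driven by a rough path of H\"older exponent $\alpha\in(1/3,1/2]$, with an arbitrary initial value in a Banach space. We factor their solution map into a locally Lipschitz map and a linear map that gains a factor $T^\alpha$. The only integration tool is Young's classical argument.
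\end{abstract}

\section{Introduction}

This note concerns the rough evolution equation
\begin{equation}\label{eq}
dy_t=(Ay_t+F(y_t))\,dt+G(y_t)\,d\omega_t,\qquad y_0=\xi .
\end{equation}
The operator $A$ is the generator of an analytic $C_0$-semigroup $S$ on a Banach space $W$, and $\xi$ is any element of $W$. The drift $F$ is Lipschitz, and $G$ is smooth and gains some spatial regularity. The noise is a rough path, the model case being a trace-class fractional Brownian motion with Hurst index $H\in(1/3,1/2]$. The difficulty lies in the convolution
\begin{equation}\label{conv}
\int_0^t S(t-r)G(y_r)\,d\omega_r ,
\end{equation}
since $\omega$ is too irregular for Young integration and $y$ need not be H\"older continuous at time zero.

Such convolutions were studied with rough path methods in \cite{GT,DGT} and with fractional calculus in \cite{GLS}. Combining both approaches, Hesse and Neam\c tu \cite[Theorems 6.9 and 6.13]{HN} obtained a unique local solution of \eqref{eq} as the fixed point of a contraction $\aM_T$ acting on pairs of a path and an area. Their proof develops a singular sewing lemma with six corollaries, constructs four supporting processes with the help of smooth approximations, and estimates the path, the area and their differences in turn. The sequel \cite{HN2} builds on this construction. The later theories \cite{GH,GHN} avoid weights at time zero by working in spaces larger than $W$. They require $G$ to be smooth on those spaces, and therefore do not contain the result of \cite{HN}; see Section~\ref{s:app}. For singular initial values in the Young regime, see \cite{ALT}.

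We prove the result of \cite{HN} for the same map, on the same space and under the same hypotheses. Three observations shorten the argument.
\begin{enumerate}
\item The singularity at time zero disappears when an interval $[s,t]$ is measured by $t^\theta-s^\theta$. The classical sewing argument then applies unchanged.
\item The path produced by $\aM_T$ is controlled by $\omega$ in $W$ itself, with ordinary increments. Its area is thus an integral of Gubinelli's type. The iterated convolutions $a$ and $b$ of \cite{HN} play no part in the fixed-point estimates, and no smooth approximation is needed.
\item This area is linear in the path and its Gubinelli derivative. Hence $G$ enters only once, through Taylor's formula, and no separate estimates for differences of areas arise.
\end{enumerate}

Several ingredients are borrowed. The sewing argument is due to Young \cite{Young}, in the form with controls used by Lyons \cite{Lyons}. Controlled paths come from \cite{Gub}, and the twisted increments from \cite{GT}. That a power change of time removes H\"older singularities was observed by Bellingeri, Friz and Gerencs\'er \cite{BFG}. Integration by parts against the semigroup is used in \cite{DGT,HN}. The dyadic estimate in Lemma~\ref{l:ctrl} is related to \cite[Corollary 4.6]{HN}, and spatial regularity is traded for a controlled remainder in \cite{GH,GHN}. Apart from standard bounds for analytic semigroups, we prove everything we use.

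Section~\ref{s:pre} fixes the setting and Section~\ref{s:heur} explains the idea. Section~\ref{s:sew} contains the sewing lemma and Section~\ref{s:supp} the linear part of the argument. The main results, Theorems~\ref{t:main} and~\ref{t:uniq}, are proved in Section~\ref{s:fp}. An example is given in Section~\ref{s:app}.

\section{Preliminaries}\label{s:pre}

Let $V$ and $W$ be Banach spaces. Fix a horizon $T_0$ and exponents
\[
0<\beta<\alpha\le\tfrac12,\qquad \alpha+2\beta>1 .
\]
Throughout, $0<T\le T_0$. We write
\[
\delta y_{ts}=y_t-y_s,\qquad \hat\delta y_{ts}=y_t-S(t-s)y_s,\qquad
\hat\delta_2\Xi_{vmu}=\Xi_{vu}-\Xi_{vm}-S(v-m)\Xi_{mu}.
\]
If the $\zeta_{vu}$ are linear maps into $W$ and $\Xi_{vu}=\zeta_{vu}(Y_u)$, then
\begin{equation}\label{prod}
\hat\delta_2\Xi_{vmu}=(\hat\delta_2\zeta)_{vmu}(Y_u)-\zeta_{vm}(\delta Y_{mu}).
\end{equation}

The noise is a given \emph{$\alpha$-H\"older rough path} $(\omega,\oo)$ on $[0,T_0]$ with values in $V$ and $V\otimes V$. This means that $|\delta\omega_{ts}|\le C(t-s)^\alpha$, $|\oo_{ts}|\le C(t-s)^{2\alpha}$ and
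\begin{equation}\label{chen}
\oo_{ts}-\oo_{\tau s}=\oo_{t\tau}+\delta\omega_{\tau s}\otimes\delta\omega_{t\tau},\qquad s\le\tau\le t .
\end{equation}
It need not be geometric. Constants $C$ depend only on $\alpha,\beta,T_0$, the semigroup and these two H\"older bounds. In particular, they do not depend on $T$ or $\xi$.

Put $\aE=\aL(W\otimes V,W)$. For $E\in\aE$, $x\in W$ and $K\in\aL(V,W)$ we abbreviate $Ex=E(x\otimes\cdot)$ and $EK=E\circ(K\otimes\Id)$. Of the tensor norms we need only that they are cross norms and that $|EK|\le|E||K|$. This holds for projective norms, for which $\aE=\aL(W,\aL(V,W))$. It also holds for Hilbert tensor norms if $V$ and $W$ are Hilbert spaces.

Let $D_\kappa$, with norm $|\cdot|_\kappa$, be the domain of the fractional power of order $\kappa$ of $-A$, shifted by a multiple of $\Id$ if necessary. For $0\le\kappa\le\eta\le1$ and $0<t\le T_0$ one has \cite[Section 2.6]{Pazy}
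\begin{equation}\label{sg}
|S(t)x|_\eta\le Ct^{\kappa-\eta}|x|_\kappa,\quad
|AS(t)x|\le Ct^{\kappa-1}|x|_\kappa,\quad
|(S(t)-\Id)x|\le Ct^{\kappa}|x|_\kappa .
\end{equation}
The norms of $K$ in $\aL(V,W)$ and $\aL(V,D_\beta)$ are denoted by $|K|$ and $|K|_\beta$. The hypotheses on the coefficients are those of \cite{HN}.
\begin{itemize}
\item[(F)] The map $F:W\to W$ is Lipschitz.
\item[(G)] The map $G:W\to\aL(V,W)$ has three bounded Fr\'echet derivatives, where $DG$ is regarded as a map into $\aE$. Moreover, $G$ is Lipschitz as a map from $W$ into $\aL(V,D_\beta)$.
\end{itemize}

All weights at time zero will be expressed through the relative length
\[
\varrho_{ts}=\frac{t-s}{t}\in(0,1],\qquad 0\le s<t\le T .
\]
It increases when $[s,t]$ is enlarged, and it satisfies
\begin{equation}\label{rho}
t-s\le T\varrho_{ts},\qquad \varrho_{ts}\le\min\Big\{1,\frac{t-s}{s}\Big\}\le2\varrho_{ts}.
\end{equation}

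\section{Heuristic considerations}\label{s:heur}

This section only motivates the definitions, and no proof depends on it. Let $\omega$ be smooth and put
\[
\omega^S_{ts}(K)=\int_s^tS(t-r)K\,d\omega_r,\qquad
z_{ts}(E)=\int_s^tS(t-r)E\,\delta y_{rs}\,d\omega_r .
\]
By Taylor's formula, a short interval $[u,v]$ contributes about
\[
S(t-v)\big[\omega^S_{vu}(G(y_u))+z_{vu}(DG(y_u))\big]
\]
to \eqref{conv}. For rough $\omega$ the area $z$ becomes a second unknown. To find an equation for it, one has to approximate $\int_u^vS(v-r)Ey_r\,d\omega_r$.

Hesse and Neam\c tu insert $y_r\approx S(r-u)y_u+\omega^S_{ru}(G(y_u))$. The result is $a_{vu}(E,y_u)+b_{vu}(E,G(y_u))$, where
\[
a_{ts}(E,x)=\int_s^tS(t-r)ES(r-s)x\,d\omega_r,\qquad
b_{ts}(E,K)=\int_s^tS(t-r)E\,\omega^S_{rs}(K)\,d\omega_r .
\]
Both processes contain the semigroup twice, which makes them laborious to handle.

We insert $y_r\approx y_u+G(y_u)\delta\omega_{ru}$ instead. The result is $\omega^S_{vu}(Ey_u)+c_{vu}(E,G(y_u))$, where
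\[
c_{ts}(E,K)=\int_s^tS(t-r)EK\,d_r\oo_{rs}.
\]
Now the semigroup occurs once, and an integration by parts defines the integrals. The price is the additional error $(S(r-u)-\Id)y_u$. It has order $2\beta$, which is enough, provided that $y_u\in D_{2\beta}$. One expects this for $u>0$, because $G$ gains $\beta$ and the convolution gains almost $\alpha>\beta$.

\section{Sewing Lemma}\label{s:sew}

Given $\Xi_{vu}\in W$ for $0\le u<v\le T$, we set
\[
(\aI\Xi)_{ts}=\lim_{|\aP|\to0}\sum_{[u,v]\in\aP}S(t-v)\Xi_{vu}
\]
whenever this limit over partitions $\aP$ of $[s,t]$ exists. In \cite{HN} it is denoted by $(\hat\delta\aI\Xi)_{ts}$.

\begin{lemma}\label{l:sew}
Suppose that $|\hat\delta_2\Xi_{vmu}|\le M(v-u)^\alpha\varrho_{vu}^{2\beta}$ for $u<m<v$. Then $\aI\Xi$ exists, $\hat\delta_2\aI\Xi=0$ and
\begin{equation}\label{sew}
|(\aI\Xi)_{ts}-\Xi_{ts}|\le CM(t-s)^\alpha\varrho_{ts}^{2\beta}.
\end{equation}
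Adding to $\Xi_{vu}$ a term that is $O\big((v-u)^\alpha\varrho_{vu}^{2\beta}\big)$ does not change the limit.
\end{lemma}

\begin{proof}
Put $\mu=\alpha+2\beta>1$, $\theta=\alpha/\mu$ and $w_{ts}=t^\theta-s^\theta$. We have
\[
(t-s)^\alpha\varrho_{ts}^{2\beta}=\big(t^{\theta-1}(t-s)\big)^\mu,\qquad
\theta\,t^{\theta-1}(t-s)\le w_{ts}\le t^{\theta-1}(t-s).
\]
So the weight in the statement is comparable to $w_{ts}^\mu$. As $w$ is the increment of an increasing continuous function, $\sum_{\aP}w_{vu}^\mu\to0$ when $|\aP|\to0$. This proves the last assertion.

A partition of $[s,t]$ with $n\ge1$ interior points has an interior point $m$ whose neighbours $u<v$ satisfy $w_{vu}\le2w_{ts}/n$. Deleting $m$ changes the Riemann sum by $S(t-v)\hat\delta_2\Xi_{vmu}$, which has norm at most $CMn^{-\mu}w_{ts}^\mu$. Deleting all interior points in turn, we see that every Riemann sum lies within $CMw_{ts}^\mu$ of $\Xi_{ts}$.

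Applied to each interval of $\aP$, this shows that refining $\aP$ changes the sum by at most $CM\sum_\aP w_{vu}^\mu$. Hence the limit exists and satisfies \eqref{sew}. Partitions containing $\tau$ give $(\hat\delta_2\aI\Xi)_{t\tau s}=0$.
\end{proof}

\section{Construction of the supporting processes}\label{s:supp}

For an $\alpha$-H\"older path $g:[s,t]\to W$ with H\"older constant $L$ we define
\begin{equation}\label{ibp}
\int_s^tS(t-r)\,dg_r=S(t-s)\delta g_{ts}-\int_s^tAS(t-r)\delta g_{tr}\,dr .
\end{equation}
By \eqref{sg}, this has norm at most $CL(t-s)^\alpha$. As a function of $(t,s)$ it is annihilated by $\hat\delta_2$, because $\int_s^\tau AS(t-r)\,dr=S(t-s)-S(t-\tau)$.

Let $\omega^S_{ts}(K)$ and $c_{ts}(E,K)$ be the values of \eqref{ibp} for $g_r=K\omega_r$ and $g_r=EK\oo_{rs}$, respectively.

\begin{lemma}\label{l:supp}
These processes satisfy
\begin{gather}
\hat\delta_2\omega^S=0,\qquad \hat\delta_2c_{t\tau s}(E,K)=\omega^S_{t\tau}\big(E(K\delta\omega_{\tau s})\big),\label{alg}\\
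|\omega^S_{ts}(K)|\le C|K|(t-s)^\alpha,\qquad |c_{ts}(E,K)|\le C|E||K|(t-s)^{2\alpha},\label{ana}\\
|\omega^S_{ts}(K)-K\delta\omega_{ts}|\le C|K|_\beta(t-s)^{\alpha+\beta}.\label{ana2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{chen}, the path $r\mapsto\oo_{rs}$ has $\alpha$-H\"older constant at most $C(t-s)^\alpha$ on $[s,t]$. Moreover, $\oo_{rs}-\oo_{r\tau}$ has the same increments on $[\tau,t]$ as $\delta\omega_{\tau s}\otimes\omega_r$. So \eqref{alg} and \eqref{ana} follow from the two properties of \eqref{ibp} just noted. For \eqref{ana2}, apply \eqref{sg} with $\kappa=\beta$ to $(S(t-s)-\Id)K\delta\omega_{ts}$ and to $AS(t-r)K\delta\omega_{tr}$.
\end{proof}

We can now introduce the solution space of \cite{HN}. The Banach space $X_{\omega,T}$ consists of all pairs $(y,z)$, with $y\in C([0,T],W)$ and $z_{ts}\in\aL(\aE,W)$ for $0\le s\le t\le T$, such that
\begin{equation}\label{X}
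\hat\delta_2z_{t\tau s}(E)=\omega^S_{t\tau}(E\,\delta y_{\tau s})
\end{equation}
and
\[
\|(y,z)\|_X=\|y\|_\infty+\sup_{s<t}\frac{|\delta y_{ts}|}{\varrho_{ts}^\beta}
+\sup_{s<t}\frac{|z_{ts}|}{(t-s)^\alpha\varrho_{ts}^\beta}<\infty .
\]
By \eqref{rho}, this norm is equivalent, uniformly in $T$, to the norm of \cite{HN}, which up to the same kind of equivalence is
\[
\|y\|_\infty+\sup_{0<s<t}\frac{s^\beta|\delta y_{ts}|}{(t-s)^\beta}
+\sup_{s<t}\frac{|z_{ts}|}{(t-s)^\alpha}
+\sup_{0<s<t}\frac{s^\beta|z_{ts}|}{(t-s)^{\alpha+\beta}} .
\]

The solution map will be factored through the following vector space.

\begin{definition}\label{d:adm}
A pair of paths $p:[0,T]\to W$ and $K:[0,T]\to\aL(V,D_\beta)$ is \emph{admissible} if there is an $M$ such that, for all $s<t$,
\[
\sup_r|K_r|_\beta\le M,\qquad |\delta K_{ts}|\le M\varrho_{ts}^\beta,\qquad
|\hat\delta p_{ts}-\omega^S_{ts}(K_s)|\le M(t-s)^\alpha\varrho_{ts}^\beta .
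\]
The least such $M$ is the seminorm $[p,K]$.
\end{definition}

Note that the increments of $K$ are measured only in $\aL(V,W)$. The next lemma is the key step: it replaces $\hat\delta$ by $\delta$.

\begin{lemma}\label{l:ctrl}
Let $(p,K)$ be admissible and put $N=|p_0|+T^\alpha[p,K]$. Then $p$ is continuous and
\[
|p_t|\le CN,\qquad |\delta p_{ts}|\le CN\varrho_{ts}^\beta,\qquad
|\delta p_{ts}-K_s\delta\omega_{ts}|\le CN\varrho_{ts}^{2\beta}.
\]
\end{lemma}

\begin{proof}
Put $M=[p,K]$. By \eqref{ana2} and \eqref{rho},
\begin{equation}\label{e}
\hat\delta p_{ts}=K_s\delta\omega_{ts}+e_{ts},\qquad |e_{ts}|\le CM(t-s)^\alpha\varrho_{ts}^\beta .
\end{equation}
In particular $|\hat\delta p_{ts}|\le CM(t-s)^\alpha$. This gives $|p_t|\le CN$ and continuity at $0$.

Fix $t>0$ and let $h_k=2^{-k}t$ and $t_k=t-h_k$. Since $S(h_k)p_{t_k}=p_t-\hat\delta p_{tt_k}\to p_t$, telescoping yields
\[
p_t=S(t)p_0+\sum_{k\ge1}S(h_k)\,\hat\delta p_{t_kt_{k-1}} .
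\]
Here $t_k-t_{k-1}=h_k$ and $\varrho_{t_kt_{k-1}}\le2^{1-k}$. By \eqref{e} and \eqref{sg}, the $k$th term has $D_{2\beta}$-norm at most
\[
CM\big(h_k^{-\beta}h_k^{\alpha}+h_k^{-2\beta}h_k^{\alpha}\,2^{-k\beta}\big)
\le CM\,t^{\alpha-2\beta}\,2^{-k(\alpha-\beta)} .
\]
As $\alpha>\beta$, the series converges in $D_{2\beta}$, and $|p_t|_{2\beta}\le CNt^{-2\beta}$. Combining our two bounds on $p$ with \eqref{sg} and \eqref{rho}, we get
\[
|(S(t-s)-\Id)p_s|\le CN\min\Big\{1,\frac{t-s}{s}\Big\}^{2\beta}\le CN\varrho_{ts}^{2\beta}.
\]
Finally, $\delta p_{ts}=K_s\delta\omega_{ts}+e_{ts}+(S(t-s)-\Id)p_s$. The inequality
\begin{equation}\label{small}
M(t-s)^\alpha\le MT^\alpha\varrho_{ts}^\alpha\le N\varrho_{ts}^\beta
\end{equation}
bounds the first term by $CN\varrho_{ts}^\beta$ and the second by $CN\varrho_{ts}^{2\beta}$. This proves the remaining estimates, and with them continuity on $(0,T]$.
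\end{proof}

We define the integral of $Ep$ against $\omega$, and the area of $(p,K)$, by
\begin{gather}
J_{ts}(E;p,K)=(\aI\Gamma)_{ts},\qquad \Gamma_{vu}=\omega^S_{vu}(Ep_u)+c_{vu}(E,K_u),\label{J}\\
Z_{ts}(E)=J_{ts}(E;p,K)-\omega^S_{ts}(Ep_s).\notag
\end{gather}

\begin{lemma}\label{l:lin}
The map $\Lambda(p,K)=(p,Z)$ is well defined and linear from admissible pairs to $X_{\omega,T}$, and
\[
\|\Lambda(p,K)\|_X\le C\big(|p_0|+T^\alpha[p,K]\big).
\]
\end{lemma}

\begin{proof}
By \eqref{prod} and \eqref{alg},
\[
\hat\delta_2\Gamma_{vmu}=-\omega^S_{vm}\big(E(\delta p_{mu}-K_u\delta\omega_{mu})\big)-c_{vm}(E,\delta K_{mu}).
\]
Lemma~\ref{l:ctrl}, \eqref{ana} and \eqref{small} bound this by $CN|E|(v-u)^\alpha\varrho_{vu}^{2\beta}$. By Lemma~\ref{l:sew}, $J$ exists and
\begin{equation}\label{Jest}
|J_{ts}(E;p,K)-\Gamma_{ts}|\le CN|E|(t-s)^\alpha\varrho_{ts}^{2\beta}.
\end{equation}
Since $Z_{ts}(E)=J_{ts}-\Gamma_{ts}+c_{ts}(E,K_s)$, we conclude from \eqref{ana} and \eqref{small} that $|Z_{ts}|\le CN(t-s)^\alpha\varrho_{ts}^\beta$. Relation \eqref{X} follows from $\hat\delta_2J=0$ and \eqref{prod}. The bounds on $p$ are in Lemma~\ref{l:ctrl}.
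\end{proof}

It remains to recognize $Z$ as the area used in \cite{HN}; this is the only reason to mention $a$ and $b$. For $x\in W$ and $K\in\aL(V,D_\beta)$, the pairs $(S(\cdot-s)x,0)$ and $(\omega^S_{\cdot\,s}(K),K)$ are admissible when $s$ is taken as the origin of time. Indeed, the increments and remainders in Definition~\ref{d:adm} vanish for them. So Lemma~\ref{l:lin} provides
\begin{equation}\label{ab}
a_{ts}(E,x)=J_{ts}\big(E;S(\cdot-s)x,0\big),\qquad
b_{ts}(E,K)=J_{ts}\big(E;\omega^S_{\cdot\,s}(K),K\big).
\end{equation}

\begin{remark}
These are the processes of \cite{HN}. For smooth noise, $\omega^S$ and $c$ are the classical integrals of Section~\ref{s:heur}, and by \eqref{ibp} and \eqref{chen} they depend continuously on $(\omega,\oo)$. The Riemann sums in \eqref{ab} are exactly those by which $a$ and $b$ are constructed in \cite[Section 5]{HN}. For $x\in D(A)$, summation by parts also gives the other formula used there, $a_{ts}(E,x)=\omega^S_{ts}(Ex)+\int_s^t\omega^S_{tr}(EAS(r-s)x)\,dr$.
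\end{remark}

\begin{lemma}\label{l:ab}
Let $(p,K)$ be admissible and $\Gamma'_{vu}=a_{vu}(E,p_u)+b_{vu}(E,K_u)$. Then $\aI\Gamma'$ exists and equals $J(E;p,K)$.
\end{lemma}

\begin{proof}
Fix $u$ and freeze the coefficient at that time. That is, let $(p^u,K^u)$ agree with $(p,K)$ on $[0,u]$, and put
\[
p^u_r=S(r-u)p_u+\omega^S_{ru}(K_u),\qquad K^u_r=K_u\qquad\text{for } r\ge u .
\]
The remainder $\hat\delta p^u_{ts}-\omega^S_{ts}(K^u_s)$ is that of $(p,K)$ if $t\le u$, and it vanishes if $s\ge u$. For $s<u<t$ it equals
\[
S(t-u)\big(\hat\delta p_{us}-\omega^S_{us}(K_s)\big)+\omega^S_{tu}(\delta K_{us}).
\]
Hence $[p^u,K^u]\le C[p,K]$. By \eqref{ab}, we have $J_{vu}(E;p^u,K^u)=\Gamma'_{vu}$, and both pairs have the same $\Gamma_{vu}$. Thus \eqref{Jest}, applied to the frozen pair, gives
\[
|\Gamma'_{vu}-\Gamma_{vu}|\le CN|E|(v-u)^\alpha\varrho_{vu}^{2\beta}.
\]
The last assertion of Lemma~\ref{l:sew} completes the proof.
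\end{proof}

\section{The fixed-point argument}\label{s:fp}

For $(y,z)\in X_{\omega,T}$ put $\Xi_{vu}=\omega^S_{vu}(G(y_u))+z_{vu}(DG(y_u))$. The solution map of \cite{HN} is $\aM_T(y,z)=(\yt,\zt)$, where
\begin{align*}
\yt_t&=S(t)\xi+\int_0^tS(t-r)F(y_r)\,dr+(\aI\Xi)_{t0},\\
\zt_{ts}(E)&=\lim_{|\aP|\to0}\sum_{[u,v]\in\aP}S(t-v)\big[a_{vu}(E,\yt_u)+b_{vu}(E,G(y_u))\big]-\omega^S_{ts}(E\yt_s),
\end{align*}
and $\aP$ runs over partitions of $[s,t]$. We retain the drift, which is set to zero in \cite{HN}. A \emph{mild solution} of \eqref{eq} on $[0,T]$ is a fixed point of $\aM_T$.

Let $B_R$ be the closed ball of radius $R$ about $0$ in $X_{\omega,T}$. Constants $C_R$ may also depend on $R$, $F$ and $G$, but not on $T$ or $\xi$.

\begin{lemma}\label{l:nonlin}
The map $\Phi(y,z)=(\yt,G(y))$ is well defined on $X_{\omega,T}$ and takes values in admissible pairs. With respect to the seminorm $[\,\cdot\,]$, it is bounded by $C_R$ and Lipschitz with constant $C_R$ on $B_R$.
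\end{lemma}

\begin{proof}
For a quantity $Q$ depending on $(y,z)\in B_R$, write $Q\preceq g$ if both its supremum and its Lipschitz constant on $B_R$ are at most $C_R\,g$. Such bounds can be added and integrated, and they multiply under bounded bilinear operations. By the definition of the norm,
\[
\delta y_{ts}\preceq\varrho_{ts}^\beta,\qquad z_{ts}\preceq(t-s)^\alpha\varrho_{ts}^\beta .
\]
The maps $F$, $G$, $DG$ and $D^2G$ are Lipschitz, so their values at the points $y_s+\lambda\,\delta y_{ts}$, $0\le\lambda\le1$, are $\preceq1$. Taylor's formula with integral remainder therefore gives
\[
\delta G(y)_{ts}\preceq\varrho_{ts}^\beta,\qquad \delta DG(y)_{ts}\preceq\varrho_{ts}^\beta,\qquad
\delta G(y)_{ts}-DG(y_s)\delta y_{ts}\preceq\varrho_{ts}^{2\beta}.
\]
By \eqref{prod}, \eqref{X} and \eqref{ana},
\[
\hat\delta_2\Xi_{vmu}=-\omega^S_{vm}\big(\delta G(y)_{mu}-DG(y_u)\delta y_{mu}\big)-z_{vm}\big(\delta DG(y)_{mu}\big)
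\preceq(v-u)^\alpha\varrho_{vu}^{2\beta}.
\]
We apply Lemma~\ref{l:sew} to $\Xi$ and to the difference of two such terms. It shows that $\yt$ exists and that $(\aI\Xi-\Xi)_{ts}\preceq(t-s)^\alpha\varrho_{ts}^{2\beta}$. Since $\hat\delta_2\aI\Xi=0$,
\begin{align*}
\hat\delta\yt_{ts}-\omega^S_{ts}(G(y_s))
&=(\aI\Xi-\Xi)_{ts}+z_{ts}(DG(y_s))+\int_s^tS(t-r)F(y_r)\,dr\\
&\preceq(t-s)^\alpha\varrho_{ts}^\beta .
\end{align*}
For the drift we used $t-s\le C(t-s)^\alpha\varrho_{ts}^\beta$, which holds because $\alpha+\beta<1$. Finally, $G(y_s)\preceq1$ in $\aL(V,D_\beta)$ by the second part of (G). This covers all three quantities in Definition~\ref{d:adm}.
\end{proof}

\begin{theorem}\label{t:main}
Assume {\rm(F)} and {\rm(G)}, and let $r>0$. There are $R=R(r,\omega)$ and $T_1=T_1(\omega,R)>0$ such that, for all $|\xi|\le r$ and $T\le T_1$, the map $\aM_T$ is a contraction of $B_R$ into itself. In particular, it has exactly one fixed point in $B_R$.
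\end{theorem}

\begin{proof}
Lemmas~\ref{l:nonlin} and~\ref{l:ab} show that $\aM_T$ is well defined on $X_{\omega,T}$ and that
\[
\aM_T=\Lambda\circ\Phi .
\]
We have $\yt_0=\xi$ for every $(y,z)$. So Lemmas~\ref{l:lin} and~\ref{l:nonlin} give, on any ball $B_R$ and for any $T\le T_0$,
\begin{align}
\|\aM_T(y,z)\|_X&\le C|\xi|+C_RT^\alpha,\notag\\
\|\aM_T(y^1,z^1)-\aM_T(y^2,z^2)\|_X&\le C_RT^\alpha\,\|(y^1-y^2,z^1-z^2)\|_X .\label{contr}
\end{align}
Up to the values of the constants, the same estimates hold in the equivalent norm of \cite{HN}. In either norm, take $R=2Cr$ and then $T_1\le T_0$ with $C_RT_1^\alpha\le\frac12\min\{1,R\}$. Banach's fixed-point theorem applies.
\end{proof}

Uniqueness is not confined to a ball or to short times.

\begin{theorem}\label{t:uniq}
For every $T\le T_0$ and $\xi\in W$, the map $\aM_T$ has at most one fixed point in $X_{\omega,T}$.
\end{theorem}

\begin{proof}
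Let $(y^1,z^1)$ and $(y^2,z^2)$ be fixed points. Choose $R$ so that both lie in $B_R$, and $h>0$ with $C_Rh^\alpha\le\frac12$. Suppose that $y^1_\tau=y^2_\tau$ for some $\tau<T$, as is the case for $\tau=0$.

Restrict both pairs and the rough path to $[\tau,(\tau+h)\wedge T]$, and move $\tau$ to the origin. This does not increase the H\"older bounds of the noise. Nor does it increase the norms of the pairs, because $\varrho_{t+\tau,s+\tau}\le\varrho_{ts}$. All our integrals over an interval depend only on the data in that interval, and $\hat\delta_2\aI\Xi=0$. Hence the shifted pairs are fixed points of the same solution map, with initial value $y^1_\tau$. By \eqref{contr} they coincide.

After finitely many steps we obtain $y^1=y^2$ on $[0,T]$. Every fixed point satisfies $(y,z)=\Lambda(y,G(y))$, so $z^1=z^2$ as well.
\end{proof}

\begin{remark}
For a solution, \eqref{Jest} and the last assertion of Lemma~\ref{l:sew} allow us to replace $z_{vu}(DG(y_u))$ in $\Xi$ by $c_{vu}(DG(y_u),G(y_u))$. Thus $y$ also satisfies an equation in which no area appears as an unknown.
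\end{remark}

\section{An application}\label{s:app}

We close with an example that separates (G) from the hypotheses of \cite{GH,GHN}.

\begin{example}
Let $A$ be the Dirichlet Laplacian on $W=L^2(\mathcal O)$, where $\mathcal O$ is a bounded domain. Let $V$ be a Hilbert space, and use Hilbert tensor norms. The noise may be any $\alpha$-H\"older rough path, such as the lift of trace-class fractional Brownian motion considered in \cite{HN}. For $\eta\in W$ and a nonzero $K\in\aL(V,D_\beta)$, put
\[
G(\varphi)=\sin\big(\langle\varphi,\eta\rangle\big)\,K .
\]
The map $x\otimes v\mapsto\langle x,\eta\rangle Kv$ belongs to $\aE$, so (G) holds. Theorems~\ref{t:main} and~\ref{t:uniq} give a unique local mild solution for every $\xi\in L^2(\mathcal O)$.

Now suppose that $\eta$ lies in no $D_\varepsilon$ with $\varepsilon>0$. For each such $\varepsilon$ there are $\varphi_n\in W$ with $|(-A)^{-\varepsilon}\varphi_n|\to0$ and $\langle\varphi_n,\eta\rangle=\pi/2$. Then $G(\varphi_n)=K$, whereas $G(0)=0$. So $G$ has no continuous extension to any space of negative order in the scale of $A$.
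\end{example}

\end{document}
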